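\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\cln}{\mathcal{N}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Factorizations of contractions and least And\^o dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

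\begin{abstract}
A theorem of Das, Sarkar and Sarkar dilates two commuting contractions with pure product to a Berger--Coburn--Lebow pair of isometries. These isometries are not unique, and they may have unitary parts even when both contractions are pure. S.~Sarkar asked whether, in that case, both can be chosen to be shifts.

We prove that every commuting pair of contractions on a separable Hilbert space has a \emph{least} isometric dilation: the unitary part of each of its isometries is a direct summand of the corresponding unitary part in every other isometric dilation. For two pure contractions the least unitary parts are described by two Borel subsets of the circle, and every pair of sets occurs. In particular, Sarkar's question has a negative answer. We give necessary and sufficient conditions for a dilation by two shifts, and we show that one exists if both defect operators have closed range. On the other hand, it may fail to exist for nilpotent pairs, and for pairs with one defect of rank one and the other in any prescribed ideal larger than the finite rank operators.
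\end{abstract}
\maketitle

\section{Introduction}

All Hilbert spaces in this paper are complex and separable. By the theorem of von Neumann and Wold, an isometry $V$ on $\clk$ is the direct sum of a shift and a unitary operator $V^u$, the \emph{unitary part} of $V$, which acts on $\bigcap_n V^n\clk$. A contraction $T$ on $\clh$ is \emph{pure} if $T^{*n}\to0$ strongly. Write $D_T=(I-TT^*)^{1/2}$ and $\cld_T=\overline{\ran}\,D_T$. For pure $T$, the Sz.-Nagy--Foias map
\[
\Pi_T:\clh\to H^2_{\cld_T}(\D),\qquad \Pi_Th=\sum_{n\ge0}z^nD_TT^{*n}h,
\]
is an isometry with $M_z^*\Pi_T=\Pi_TT^*$ (see \cite{NF}). Thus a pure contraction dilates to an isometry with no unitary part.

A \emph{dilation} of a commuting pair of contractions $(T_1,T_2)$ on $\clh$ is a commuting pair of isometries $(V_1,V_2)$ on a space $\clk\supseteq\clh$ with $V_j^*|_\clh=T_j^*$. Dilations exist by And\^o's theorem \cite{An}. A pair is called \emph{pure} if its product is pure. Berger, Coburn and Lebow \cite{BCL} identified the pure pairs of commuting isometries with the pairs $(M_\Phi,M_\Psi)$ on $H^2_\cle(\D)$, where
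\begin{equation}\label{BCL}
\Phi(z)=(P+zP^\perp)U^*,\qquad \Psi(z)=U(P^\perp+zP),
\end{equation}
$U$ is a unitary and $P$ is an orthogonal projection on $\cle$. Our starting point is the following result from \cite{DSS}.

\begin{thm}[Das, Sarkar and Sarkar]\label{DSS}
Let $(T_1,T_2)$ be a pure pair of commuting contractions and $T=T_1T_2$. Then $(T_1,T_2)$ dilates to $(M_\Phi,M_\Psi)$ for some triple $(\cle,U,P)$. Moreover, for some isometry $\iota:\cld_T\to\cle$, the pencils $\varphi=\iota^*\Phi\iota$ and $\psi=\iota^*\Psi\iota$ satisfy
\[
M_\varphi^*\Pi_T=\Pi_TT_1^*,\qquad M_\psi^*\Pi_T=\Pi_TT_2^*.
\]
\end{thm}

The triple is far from unique, and the theorem gives no control of $M_\Phi^u$ and $M_\Psi^u$. S.~Sarkar \cite{Sa} asked whether two commuting pure contractions always dilate to two commuting shifts. He proved that they do if both defect spaces are finite dimensional, if both contractions are partial isometries, and for a class of pairs in which $U$ can be taken off-diagonal (this forces $D_{T_1}=D_{T_2}$). The same question for product systems is taken up in \cite{Sai}. Ball and Sau \cite{BS} extended Theorem \ref{DSS} to arbitrary pairs and parametrized all minimal dilations. To our knowledge, Sarkar's question has remained open.

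We show that, whatever the pair, there is a best choice of dilation. For unitary operators, write $N\preceq N'$ if $N$ is unitarily equivalent to a direct summand of $N'$. Call a dilation $(V_1,V_2)$ \emph{least} if
\[
V_1^u\preceq (V_1')^u\quad\text{and}\quad V_2^u\preceq (V_2')^u
\]
for every dilation $(V_1',V_2')$ of the same pair. Let $m$ be normalized Lebesgue measure on $\T$. For a Borel set $\Omega\subseteq\T$, let $Z_\Omega$ be multiplication by the variable $\zeta$ on $L^2(\Omega,m)\otimes\ell^2$.

\begin{thm}\label{main}
Every commuting pair of contractions $(T_1,T_2)$ has a least dilation $(V_1,V_2)$. Moreover:
\begin{enumerate}
\item[(a)] If the pair is pure, the triple in Theorem \ref{DSS} can be chosen so that $(M_\Phi,M_\Psi)$ is a least dilation.
\item[(b)] If $T_j$ is pure, then $V_j^u\cong Z_{\Omega_j}$ for a Borel set $\Omega_j$ that is determined by $(T_1,T_2)$ up to a set of measure zero.
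\end{enumerate}
\end{thm}

For two commuting pure contractions, this leads to the following answers.

\smallskip
\noindent($I$) A dilation by two shifts exists if and only if each coordinate separately can be made a shift. Each of these two conditions is a spectral factorization problem in one variable. If one defect space is finite dimensional, it is enough to test whether the powers of two explicit contractions tend to zero (Theorem \ref{criterion}).

\smallskip
\noindent($II$) A dilation by two shifts exists if both defect operators have closed range, or if they have the same range, or if one of the contractions has norm less than one (Corollary \ref{suffcor}). This covers the existence of such a dilation in the three cases of \cite{Sa}.

\smallskip
\noindent($III$) Every pair of Borel sets occurs as $(\Omega_1,\Omega_2)$, so the answer to Sarkar's question is no. There are counterexamples in which $D_{T_1}$ has rank one and the eigenvalues of $D_{T_2}$ decay as fast as we please, and others with $T_1^2=T_2^2=0$ (Theorems \ref{allsets}, \ref{small} and \ref{nilp}).

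\smallskip
When both defect spaces are infinite dimensional, our least dilation comes from the Baire category theorem, and we have no closed formula for $\Omega_1$ and $\Omega_2$. The natural explicit candidate is not always least (Theorem \ref{nilp}).

Section \ref{prel} sets up notation and proves a perturbation theorem. Least dilations are constructed in Section \ref{least}. Section \ref{fact} treats pure pairs and dilations by shifts, and Section \ref{examples} contains the counterexamples.

\section{Preliminaries}\label{prel}

We begin with the spectral measures of the unitary asymptote of a contraction (see \cite[Chapter IX]{NF}). Let $A$ be a contraction on $\clx$. Choose an isometry $V$ on $\clk\supseteq\clx$ with $V^*|_\clx=A$, and put $\clr=\bigcap_nV^n\clk$. For $x\in\clx$, let $\mu_x^A$ be the scalar spectral measure of the unitary $V^*|_\clr$ at the vector $P_\clr x$. Since $\|V^{*n}y\|\to\|P_\clr y\|$ for all $y\in\clk$, we have
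\begin{equation}\label{mu}
\int_\T|p|^2\,d\mu_x^A=\lim_n\|A^np(A)x\|^2=\inf_n\|A^np(A)x\|^2\qquad(p\in\mathbb C[z]).
\end{equation}
By the Fej\'er--Riesz theorem, the functions $|p|^2$ are uniformly dense among the nonnegative continuous functions on $\T$. Hence $\mu_x^A$ does not depend on $V$. We call a Borel set $\sigma\subseteq\T$ \emph{$A$-null} if $\mu_x^A(\sigma)=0$ for all $x$. For unitary $A$, this means that the spectral projection of $\sigma$ is zero. We shall use four facts.

\begin{enumerate}
\item[(N1)] The map $x\mapsto\mu_x^A(\sigma)^{1/2}$ is a continuous seminorm, and $\mu^A_{Ax}=\mu^A_x$. The circle is $A$-null if and only if $A^n\to0$ strongly.
\item[(N2)] If $A'$ is a contraction and $X$ is a bounded operator with $XA=A'X$, then $\mu^{A'}_{Xx}\le\|X\|^2\mu^A_x$.
\item[(N3)] If $A$ is completely non-unitary, then $\mu_x^A\ll m$ for all $x$.
\item[(N4)] If $\sigma$ is compact, then
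\[
\mu_x^A(\sigma)=\inf\{\|p(A)x\|^2:p\in\mathbb C[z],\ |p|\ge1\text{ on }\sigma\}.
\]
\end{enumerate}
Here (N1) is clear from the definition, and (N2) and (N4) follow from \eqref{mu}, the density just mentioned and the regularity of measures. Fact (N3) holds because the minimal unitary dilation of a completely non-unitary contraction is absolutely continuous \cite[Theorem II.6.4]{NF}.

The next theorem is the main tool of the paper. It is a result of Kato--Rosenblum type. For related results on perturbations of contractions, see \cite{BT,LT}.

\begin{thm}\label{pert}
Let $A$ and $A'$ be contractions on $\clx$. Suppose that $K=A'-A$ has finite rank and that, for some $c>0$,
\begin{equation}\label{dom}
\|Kx\|^2\le c\,(\|x\|^2-\|Ax\|^2)\qquad(x\in\clx).
\end{equation}
Then every $A'$-null set is $A$-null.
\end{thm}

\begin{proof}
Let $\sigma$ be $A'$-null. By \eqref{dom}, $A'$ agrees with $A$ on the unitary part of $A$, so $\mu_x^A(\sigma)=0$ for $x$ in that part. Suppose that $\mu_y^A(\sigma)>0$ for some $y$ in the completely non-unitary part. By (N3), $d\mu_y^A=w\,dm$ for some $w$. The reducing subspace of $V^*|_\clr$ generated by $P_\clr y$ is therefore a copy of $L^2(\{w>0\},m)$. Projecting $P_\clr x$ onto it and restricting to $\sigma$, we obtain a nonzero bounded operator
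\[
X:\clx\to L^2(\sigma,m)\quad\text{with}\quad XAx=\zeta\,Xx .
\]
We shall show that $X=0$, which is a contradiction.

Put $\cln=\ran K$ and define $\Gamma:\clx\to L^2(\T,\cln)$ by
\[
(\Gamma x)(\zeta)=\sum_{n\ge0}\bar\zeta^{\,n+1}KA^nx .
\]
Summing \eqref{dom} along the orbit of $x$ gives $\|\Gamma x\|^2\le c(\|x\|^2-\lim_n\|A^nx\|^2)$. Thus $\Gamma$ is bounded and $\Gamma A^nx\to0$. Also $\Gamma Ax=\zeta\,\Gamma x-Kx$.

Since $\cln$ is finite dimensional, we may define $\Theta(\zeta)\in\clb(\cln)$ and a linear functional $f(\zeta)$ on $\cln$ by
\[
\Theta(\zeta)u=(\Gamma u)(\zeta),\qquad f(\zeta)u=(Xu)(\zeta)\qquad(u\in\cln).
\]
Then
\begin{equation}\label{two}
\Gamma A'x=\zeta\,\Gamma x-(I-\Theta)Kx,\qquad XA'x=\zeta\,Xx+fKx .
\end{equation}
The entries of $\Theta(\bar\zeta)$ lie in $H^2$ and vanish at the origin. So $\det(I-\Theta(\bar\zeta))$ belongs to some $H^p$, $p>0$, and equals $1$ at the origin. It is therefore nonzero almost everywhere. On $\sigma$ put $g=f(I-\Theta)^{-1}$ and
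\[
Yx=\frac{Xx+g\,\Gamma x}{1+\|g(\cdot)\|}.
\]
The operator $Y:\clx\to L^2(\sigma,m)$ is bounded, and $YA'x=\zeta\,Yx$ by \eqref{two}. As $\sigma$ is $A'$-null, (N2) gives $Y=0$. Consequently, almost everywhere on $\sigma$,
\[
\frac{|Xx|}{1+\|g(\cdot)\|}=\frac{|XA^nx|}{1+\|g(\cdot)\|}\le\|(\Gamma A^nx)(\cdot)\|_\cln .
\]
The right side tends to zero in $L^2$, so $Xx=0$.
\end{proof}

Next let $(V_1,V_2)$ be commuting isometries on $\clk$, and let $\clk=\clk_p\oplus\clr$ be the Wold decomposition of $V=V_1V_2$, with $V|_\clr$ unitary. Both summands reduce $V_1$ and $V_2$, and each $V_j|_\clr$ is unitary \cite{BCL}. Put
\[
N_j=(V_j|_{\clk_p})^u,\qquad B_1=V_1^*|_{\ker V_2^*},\qquad B_2=V_2^*|_{\ker V_1^*}.
\]
Thus $V_j^u=N_j\oplus V_j|_\clr$. It is known that $N_j$ is absent exactly when $B_j^n\to0$ (see \cite{BDF,Sa}). We need a localized form of this fact.

\begin{lemma}\label{fringe}
The operator $N_j$ is unitarily equivalent to $N\otimes I_{\ell^2}$ for some unitary $N$, and $N_j^*$ has the same null sets as $B_j$.
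\end{lemma}

\begin{proof}
We may take $j=1$ and $\clk=\clk_p$. The space $\clr_1=\bigcap_nV_1^n\clk$ is invariant under $V_2$. The isometry $V_2|_{\clr_1}$ commutes with $N_1$, and it is a shift because $V_2^n\clr_1=V^n\clr_1$. Its wandering subspace reduces $N_1$, which gives the first assertion.

Let $E$ be the spectral measure of $N_1^*$. Then $\mu_x^{B_1}(\sigma)=\|E(\sigma)P_{\clr_1}x\|^2$, so $\sigma$ is $B_1$-null if and only if $\clm=E(\sigma)\clr_1$ is orthogonal to $\ker V_2^*$, that is, $\clm\subseteq V_2\clk$. It remains to show that this forces $\clm=\{0\}$. Let $y\in\clm$ and write $V_1^{*n}y=V_2y_n$ for $n\geq0$. Then $y_0=V_1^ny_n$, so $y_0\in\clr_1$. Since the isometry $V_2|_{\clr_1}$ commutes with $E$, we get $y_0\in\clm$. Hence $\clm\subseteq V_2\clm=V\clm$, and so $\clm\subseteq\bigcap_nV^n\clk=\{0\}$.
\end{proof}

\section{Dilating with least unitary parts}\label{least}

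Fix a commuting pair of contractions $(T_1,T_2)$ on $\clh$, and write $T=T_1T_2$, $D_j=D_{T_j}$ and $\cld_j=\cld_{T_j}$. As in \cite{An,DSS}, the formula
\[
U_0(D_1T_2^*h,\,D_2h)=(D_1h,\,D_2T_1^*h)\qquad(h\in\clh)
\]
defines a unitary $U_0:\clf\to\clf'$, where $\clf$ and $\clf'$ are the closures in $\cld_1\oplus\cld_2$ of the two sets of vectors. Indeed, both vectors have squared norm $\|h\|^2-\|T^*h\|^2$.

An \emph{extension} is a contraction $W$ on a space $\cle_1\oplus\cle_2$, with $\cle_j\supseteq\cld_j$, such that $W|_\clf=U_0$. Equivalently, $W=U_0\oplus G$ for a contraction $G:\clf^\perp\to\clf'^\perp$. Its \emph{corners} are
\[
A_1(W)=P_{\cle_2}W|_{\cle_2},\qquad A_2(W)=P_{\cle_1}W^*|_{\cle_1}.
\]
Interchanging $T_1$ and $T_2$ replaces $W$ by $W^*$ and interchanges the corners. Following the terminology of commutant lifting \cite{FF}, we call $W_c=U_0P_\clf$ on $\cld_1\oplus\cld_2$ the \emph{central} extension, and we put $C_j=A_j(W_c)$. An extension $W$ is \emph{least} if, for $j=1,2$ and every extension $W'$, each $A_j(W')$-null set is $A_j(W)$-null.

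The constructions in the next proof are adapted from \cite{DSS} and \cite{BS}. The additional point is to pass from a contraction to a unitary without changing the null sets of either corner.

\begin{propn}\label{corr}
\begin{enumerate}
\item[(a)] For every dilation there is an extension $W$ such that $A_j(W)=B_j$ for $j=1,2$.
\item[(b)] Every extension $W$ gives rise to a dilation
\[
(M_\Phi\oplus Y_1,\ M_\Psi\oplus Y_2)
\]
in which $B_j$ has the same null sets as $A_j(W)$. Here $\Phi,\Psi$ are as in \eqref{BCL}, and $Y_1,Y_2$ are unitaries that are absent if $T$ is pure.
\item[(c)] If $W$ is a least extension, this dilation is least.
\end{enumerate}
\end{propn}

\begin{proof}
(a) Put $\cle_j=\ker V_j^*$ and embed $\cld_j$ in $\cle_j$ by the isometry $D_jh\mapsto(I-V_jV_j^*)h$. Since
\[
\ker V^*=V_2\cle_1\oplus\cle_2=\cle_1\oplus V_1\cle_2,
\]
we can define a unitary $W$ by declaring that $W(x,y)=(x',y')$ when $V_2x+y=x'+V_1y'$. Decomposing $(I-VV^*)h$ in both ways shows that $W$ extends $U_0$. If $x=0$ then $y'=V_1^*y$, and if $y'=0$ then $x=V_2^*x'$. Hence $A_j(W)=B_j$.

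(b) Let $\clg_n$, $n\in\mathbb Z$, be copies of $\cle_1\oplus\cle_2$, with $\clg_0$ the original, and put $\cle=\bigoplus_n\clg_n$. Let $U$ be the Sch\"affer unitary dilation of $W$. It maps $\clg_n$ identically onto $\clg_{n+1}$ for $n\ne-1,0$, and it maps $\clg_{-1}\oplus\clg_0$ onto $\clg_0\oplus\clg_1$ by
\[
\begin{bmatrix}(I-WW^*)^{1/2}&W\\-W^*&(I-W^*W)^{1/2}\end{bmatrix}.
\]
Then $U$ extends $U_0$. Split $\cle=\tilde\cle_1\oplus\tilde\cle_2$, where
\[
\tilde\cle_1=\cle_1\oplus\bigoplus_{k\ge1}(\clg_{2k-1}\oplus\clg_{-2k}),\qquad
\tilde\cle_2=\cle_2\oplus\bigoplus_{k\ge1}(\clg_{2k}\oplus\clg_{1-2k}).
\]
With this splitting, $A_1(U)$ maps $\tilde\cle_2$ into $\cle_2$ and agrees there with $A_1(W)$. Likewise $A_2(U)$ maps $\tilde\cle_1$ into $\cle_1$ and agrees there with $A_2(W)$. By (N1) and \eqref{mu}, $A_j(U)$ and $A_j(W)$ have the same null sets.

Let $P$ be the projection onto $\tilde\cle_2$, and define $\Phi,\Psi$ by \eqref{BCL}. On Taylor coefficients,
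\begin{equation}\label{coef}
(M_\Phi^*f)_n=U(Pf_n+P^\perp f_{n+1}),\qquad (M_\Psi^*f)_n=P^\perp U^*f_n+PU^*f_{n+1}.
\end{equation}
Put $Jh=(D_1h,D_2T_1^*h)$ and $\Pi h=\sum_nz^nJT^{*n}h$. Since $U$ extends $U_0$,
\begin{align*}
U(PJh+P^\perp JT^*h)&=U(D_1T^*h,D_2T_1^*h)=JT_1^*h,\\
P^\perp U^*Jh+PU^*JT^*h&=(D_1T_2^*h,D_2T^*h)=JT_2^*h .
\end{align*}
Thus $M_\Phi^*\Pi=\Pi T_1^*$ and $M_\Psi^*\Pi=\Pi T_2^*$. Also $\|\Pi h\|^2=\|h\|^2-|h|^2$, where $|h|=\lim_n\|T^{*n}h\|$.

We have $|h|\ge|T_j^*h|\ge|T^*h|=|h|$. So $T_1^*$ and $T_2^*$ induce commuting isometries on the Hilbert space obtained from the seminorm $|\cdot|$. Let $(Y_1^*,Y_2^*)$ be their minimal commuting unitary extension \cite[Section I.6]{NF}, and let $\Lambda$ be the canonical map of $\clh$ into its space. Then $\|\Lambda h\|=|h|$ and $Y_j^*\Lambda=\Lambda T_j^*$. The isometry $h\mapsto\Pi h\oplus\Lambda h$ makes $(M_\Phi\oplus Y_1,M_\Psi\oplus Y_2)$ a dilation.

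By \eqref{coef}, $\ker M_\Psi^*$ and $\ker M_\Phi^*$ consist of the constants in $U\tilde\cle_2$ and $\tilde\cle_1$, respectively. Moreover $B_1Ux=UA_1(U)x$ for $x\in\tilde\cle_2$, and $B_2=A_2(U)$. This proves (b).

(c) Let $(V_1',V_2')$ be any dilation, with associated objects $V'$, $\clr'$ and $N_j'$. For $h\in\clh$ we have $\|P_{\clr'}h\|=|h|$ and $V_j'^*P_{\clr'}h=P_{\clr'}T_j^*h$. The subspaces $(Y_1Y_2)^n\Lambda\clh$ increase and have dense union, so
\[
(Y_1Y_2)^n\Lambda h\mapsto V'^nP_{\clr'}h
\]
defines an isometry that intertwines $Y_j$ with $V_j'|_{\clr'}$. Hence $Y_j\preceq V_j'|_{\clr'}$.

By (a), (b) and Lemma \ref{fringe}, every null set of $N_j'$ is a null set of $N_j$. The same lemma shows that these operators are multiplications by $\zeta$ on spaces $L^2(\nu')\otimes\ell^2$ and $L^2(\nu)\otimes\ell^2$. Thus $\nu\ll\nu'$ and $N_j\preceq N_j'$. Taking direct sums completes the proof.
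\end{proof}

It remains to find a least extension. If one of the defect spaces is finite dimensional, we can write one down.

\begin{thm}\label{finite}
If $\dim\cld_1<\infty$ or $\dim\cld_2<\infty$, then $W_c$ is a least extension.
\end{thm}

\begin{proof}
By symmetry we may assume that $\dim\cld_1<\infty$. Let $Q$ be the projection onto $(\cld_1\oplus\cld_2)\ominus\clf$. A vector $(0,y)$ in this space has $y\perp\ran D_2$, so $y=0$. Hence $Q$ has finite rank.

Let $W$ be any extension and put $W'=W(I-Q)$. Then
\begin{align*}
\|(W-W')x\|^2&\le\|Qx\|^2\le\|x\|^2-\|W'x\|^2,\\
\|(W-W')^*x\|^2&=\|QW^*x\|^2\le\|x\|^2-\|W'^*x\|^2 .
\end{align*}
These inequalities pass to the corners. By Theorem \ref{pert}, every $A_j(W)$-null set is $A_j(W')$-null. Now $W'$ agrees with $W_c$ on $\cld_1\oplus\cld_2$, so
\[
A_1(W')|_{\cld_2}=C_1,\qquad P_{\cld_1}A_2(W')=C_2P_{\cld_1}.
\]
By \eqref{mu} and (N2), every $A_j(W')$-null set is $C_j$-null.
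\end{proof}

For the general case, fix $\cle_j=\cld_j\oplus\ell^2$ and let $\clw$ be the set of extensions on $\cle_1\oplus\cle_2$. Any extension can be regarded as an element of $\clw$ by adding a zero summand, and this does not change the null sets of its corners. We give $\clw$ the strong-$*$ operator topology. Then $\clw$ is completely metrizable, and $W\mapsto q(A_j(W),A_j(W)^*)x$ is continuous for every vector $x$ and every noncommutative polynomial $q$.

\begin{thm}\label{generic}
The least extensions contain a dense $G_\delta$ subset of $\clw$.
\end{thm}

\begin{proof}
By symmetry and Baire's theorem, it suffices to treat the first corner.

\emph{Step 1: the common unitary part.} Let $\clm\subseteq\cld_2$ be the space of the unitary part of $C_1$. If $x\in\clm$, then $\|W_cx\|=\|x\|$. So $x\in\clf$ and $Wx=C_1x$ for every $W\in\clw$. Hence $\clm$ reduces $A_1(W)$, and
\[
A_1(W)=C_1|_\clm\oplus A(W)
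\]
for a contraction $A(W)$ on $\clx=\cle_2\ominus\clm$. Let $\clo$ be the set of $W$ for which $A(W)$ is completely non-unitary.

Suppose that $W=U_0\oplus G$ with $\|G\|<1$. The unitary part of $A_1(W)$ then lies in $\clf$, where $W=W_c$, and so it lies in $\clm$. Thus $W\in\clo$, and $\clo$ is dense.

The projection of $x$ onto the unitary part of a contraction $A$ has squared norm
\[
\inf_{n,k\ge1}\Big\langle\big(\tfrac12(A^{*n}A^n+A^nA^{*n})\big)^kx,\,x\Big\rangle .
\]
For $A=A(W)$, this is a nonnegative upper semicontinuous function of $W$, so its zero set is a $G_\delta$. Letting $x$ run through a countable dense set, we see that $\clo$ is a $G_\delta$.

\emph{Step 2: one compact set.} For compact $\sigma\subseteq\T$, let $\clo_\sigma$ be the set of $W$ for which $\sigma$ is $A(W)$-null. By (N1) and (N4), the argument just given shows that $\clo_\sigma$ is a $G_\delta$. We claim that it is either empty or dense.

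Let $W_0=U_0\oplus G_0\in\clo_\sigma$, and let $W=U_0\oplus G\in\clw$ be arbitrary. Choose finite rank projections $Q_n$ on $\clf^\perp$ and $Q_n'$ on $\clf'^\perp$ that increase to the identity, and numbers $0<r_n<1$ with $r_n\to1$. For $n\ge1$ put
\[
G_n=r_nQ_n'GQ_n+(I-Q_n')G_0(I-Q_n),\qquad W_n=U_0\oplus G_n .
\]
Then $W_n\in\clw$ and $W_n\to W$. The operator
\[
G_0-G_n=(G_0-r_nQ_n'G)Q_n+Q_n'G_0(I-Q_n)
\]
has finite rank, and for $x\in\clf^\perp$,
\[
\|x\|^2-\|G_nx\|^2\ge(1-r_n^2)\|Q_nx\|^2+\|Q_n'G_0(I-Q_n)x\|^2 .
\]
Hence there is a constant $c_n$ such that
\[
\|(W_0-W_n)x\|^2\le c_n(\|x\|^2-\|W_nx\|^2)\qquad(x\in\cle_1\oplus\cle_2).
\]
This inequality passes to the compressions to $\clx$. Theorem \ref{pert}, with $A=A(W_n)$ and $A'=A(W_0)$, gives $W_n\in\clo_\sigma$. The claim follows.

\emph{Step 3: exhaustion.} Let $\mathcal S$ be the family of compact sets $\sigma$ with $\clo_\sigma\ne\emptyset$. Choose $\sigma_1,\sigma_2,\ldots\in\mathcal S$ whose union $\Sigma$ has the largest measure possible for a countable union of members of $\mathcal S$. Then $m(\sigma\setminus\Sigma)=0$ for every $\sigma\in\mathcal S$. By Baire's theorem, $\clo\cap\bigcap_k\clo_{\sigma_k}$ is a dense $G_\delta$. Let $W$ belong to it.

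Suppose that a Borel set $\tau$ is $A_1(W')$-null for some $W'\in\clw$. Then $\tau$ is null for $C_1|_\clm$. Also, every compact subset of $\tau$ belongs to $\mathcal S$, so $m(\tau\setminus\Sigma)=0$. The set $\Sigma$ is $A(W)$-null by the choice of $W$, and $\tau\setminus\Sigma$ is $A(W)$-null by (N3). Therefore $\tau$ is $A_1(W)$-null.
\end{proof}

Theorem \ref{generic} and Proposition \ref{corr} prove the first assertion of Theorem \ref{main}.

\section{Factorizations and dilations by shifts}\label{fact}

Suppose that $T=T_1T_2$ is pure, and apply Proposition \ref{corr} to a least extension. The resulting least dilation is $(M_\Phi,M_\Psi)$. The map $\iota:D_Th\mapsto Jh$ is an isometry, and $\Pi=(I\otimes\iota)\Pi_T$. As in \cite{DSS}, for $\varphi=\iota^*\Phi\iota$ we get
\[
M_\varphi^*\Pi_T=(I\otimes\iota^*)M_\Phi^*\Pi=\Pi_TT_1^*,
\]
and similarly for $\psi=\iota^*\Psi\iota$. So $T_1$ and $T_2$ are the compressions of $M_\varphi$ and $M_\psi$ to the model space $\clq=\ran\Pi_T$. This proves Theorem \ref{main}(a). For part (b) we need an estimate.

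\begin{lemma}\label{decay}
If $T_1$ is pure, then for every $x\in\cld_2$,
\[
\|D_2x\|^2\le\|x\|^2-\lim_n\|C_1^nx\|^2 .
\]
In particular, $D_2C_1^nx\to0$, and $C_1$ is completely non-unitary.
\end{lemma}

\begin{proof}
Put $x_n=C_1^nx$ and write $W_c(0,x_n)=(e_n,x_{n+1})$. Then
\begin{equation}\label{energy}
\|e_n\|^2\le\|x_n\|^2-\|x_{n+1}\|^2 .
\end{equation}
Taking the inner product of $(e_n,x_{n+1})$ with $U_0(D_1T_2^*h,D_2h)$ gives
\[
\langle x_n,D_2h\rangle=\langle e_n,D_1h\rangle+\langle x_{n+1},D_2T_1^*h\rangle .
\]
We iterate this identity and use $T_1^{*n}h\to0$ to obtain
\[
\langle x,D_2h\rangle=\sum_{n\ge0}\langle e_n,D_1T_1^{*n}h\rangle .
\]
Since $\sum_n\|D_1T_1^{*n}h\|^2=\|h\|^2$, the inequality follows from \eqref{energy}. Applied to $x_n$, it gives $D_2x_n\to0$. If $x$ is in the unitary part of $C_1$, it gives $D_2x=0$, and so $x=0$.
\end{proof}

Now let $T_1$ be pure. Then $T$ is pure too, so $V_1^u=N_1$ in the least dilation above. By Lemma \ref{decay} and (N3), sets of Lebesgue measure zero are $C_1$-null. They are therefore null for the first corner of a least extension. Lemma \ref{fringe} now shows that $V_1^u\cong Z_{\Omega_1}$ for some $\Omega_1$. The unitary parts of two least dilations are direct summands of each other, so they are unitarily equivalent and $\Omega_1$ is unique up to measure zero. By symmetry, the proof of Theorem \ref{main} is complete.

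We can now characterize the pairs for which Sarkar's question has a positive answer.

\begin{thm}\label{criterion}
For commuting pure contractions $T_1$ and $T_2$, the following are equivalent.
\begin{enumerate}
\item[(i)] The pair dilates to two commuting shifts.
\item[(ii)] For $j=1,2$, the pair has a dilation, possibly depending on $j$, in which $V_j$ is a shift.
\item[(iii)] For $(i,j)=(1,2)$ and $(2,1)$, there are a Hilbert space $\cll$ and bounded analytic functions $\Theta:\D\to\clb(\cld_j)$ and $\Xi:\D\to\clb(\cld_j,\cll)$ such that
\[
M_\Theta^*\Pi_{T_j}=\Pi_{T_j}T_i^*\quad\text{and}\quad I-\Theta^*\Theta=\Xi^*\Xi\ \text{ a.e. on }\T .
\]
\item[(iv)] For $j=1,2$, there is an extension $W$, possibly depending on $j$, such that $A_j(W)^n\to0$ strongly.
\end{enumerate}
If $\cld_1$ or $\cld_2$ is finite dimensional, these are also equivalent to:
\begin{enumerate}
\item[(v)] $C_1^n\to0$ and $C_2^n\to0$ strongly.
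\end{enumerate}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). If (ii) holds, a least dilation consists of two shifts, so (i) holds. The equivalence of (ii) and (iv) follows from Proposition \ref{corr}, Lemma \ref{fringe} and (N1). That of (iv) and (v) follows from Theorem \ref{finite}.

Suppose that $V_j$ is a shift in some dilation. Then $V_j=M_z$ on $H^2_\cle(\D)$ with $\cle=\ker V_j^*$, and $V_i=M_{\tilde\Theta}$ with $\tilde\Theta$ isometric a.e. on $\T$. Let $\kappa:\cld_j\to\cle$ be the isometry $D_jh\mapsto(I-V_jV_j^*)h$. The $n$th Taylor coefficient of $h\in\clh$ is $\kappa D_jT_j^{*n}h$, that is, $h=(I\otimes\kappa)\Pi_{T_j}h$. So $\Theta=\kappa^*\tilde\Theta\kappa$ and $\Xi=(I-\kappa\kappa^*)\tilde\Theta\kappa$ are as in (iii).

Conversely, given $\Theta$ and $\Xi$, let $V_j=M_z$ on
\[
H^2_{\cld_j}(\D)\oplus H^2_\cll(\D)\oplus H^2_\cll(\D)\oplus\cdots,
\]
and let $V_i(f,g_0,g_1,\ldots)=(\Theta f,\Xi f,g_0,g_1,\ldots)$. With the embedding $\Pi_{T_j}$, this is a dilation in which $V_j$ is a shift.
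\end{proof}

The central extension also gives a sufficient condition that involves only the defect operators.

\begin{thm}\label{suff}
Let $T_1$ be pure. Suppose that there are $\varepsilon,c>0$ such that
\begin{equation}\label{cond}
D_2^2\,\chi_{[0,\varepsilon]}(D_2)\le c\,D_1^2 .
\end{equation}
Then $C_1^n\to0$ strongly.
\end{thm}

\begin{proof}
Let $x_n$ and $e_n$ be as in the proof of Lemma \ref{decay}, and put $y_n=\chi_{[0,\varepsilon]}(D_2)x_n$. By that lemma, $\|x_n-y_n\|\le\varepsilon^{-1}\|D_2x_n\|\to0$, and by \eqref{energy}, $e_n\to0$. By \eqref{cond} and Douglas's factorization lemma \cite{Do}, there are $u_n\in\cld_1$ with $D_2y_n=D_1u_n$ and $\|u_n\|\le\sqrt c\,\|x\|$. For $h\in\clh$,
\[
\langle W_c(0,y_n),(D_1h,D_2T_1^*h)\rangle=\langle y_n,D_2h\rangle=\langle u_n,D_1h\rangle .
\]
By continuity, $\langle W_c(0,y_n),(e,x')\rangle=\langle u_n,e\rangle$ for all $(e,x')\in\clf'$. Take $(e,x')=(e_n,x_{n+1})=W_c(0,x_n)$. Then
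\[
\|x_{n+1}\|^2\le\|W_c(0,x_n)\|^2\le\|x_n-y_n\|\,\|x\|+\|u_n\|\,\|e_n\|\to0 .\qedhere
\]
\end{proof}

Condition \eqref{cond} holds if $D_2$ has closed range, since its left side then vanishes for small $\varepsilon$. It also holds if $\ran D_2\subseteq\ran D_1$, again by \cite{Do}. If $\|T_1\|<1$, then $D_1$ is invertible, so both \eqref{cond} and its counterpart with the indices interchanged hold. Proposition \ref{corr} and Lemma \ref{fringe} therefore give the following.

\begin{cor}\label{suffcor}
Let $T_1$ and $T_2$ be commuting pure contractions. Assume that $D_1$ and $D_2$ have closed range, or that $\ran D_1=\ran D_2$, or that $\min_j\|T_j\|<1$. Then the dilation constructed from $W_c$ consists of two shifts.
\end{cor}

\section{Pairs with unavoidable unitary parts}\label{examples}

We first show that nothing more can be said in general about the sets in Theorem \ref{main}(b). The obstruction is Szeg\H{o}'s condition, as in Darlington synthesis \cite{DH}. The dilation written down in the proof is an instance of the model for two commuting isometries in \cite{BDF}. For the related problem of isometric intertwining liftings, see \cite{BDF2}.

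\begin{thm}\label{allsets}
For any Borel sets $\Omega_1,\Omega_2\subseteq\T$, there are commuting pure contractions whose least dilations satisfy $V_j^u\cong Z_{\Omega_j}$ for $j=1,2$.
\end{thm}

\begin{proof}
Let $m(\Omega)>0$. Choose a Borel function $u$ with $0<u\le\frac12$ on $\Omega$, $u=0$ off $\Omega$, and $\int_\T\log u\,dm=-\infty$. Let $\theta$ be an outer function with $|\theta|^2=1-u$ on $\T$. It is not constant, so $|\theta|<1$ on $\D$. The Szeg\H{o} kernels $k_a$ satisfy $M_\theta^*k_a=\overline{\theta(a)}k_a$. Hence $(M_z,M_\theta)$ is a pair of pure contractions on $H^2$.

Let $(V_1,V_2)$ be any dilation of this pair. Since $M_z$ is an isometry, $H^2$ reduces $V_1$. Write $V_21=\theta+g$ with $g\perp H^2$. For every polynomial $p$,
\[
\|p(V_1)g\|^2=\|V_2p\|^2-\|p\theta\|^2=\int_\T|p|^2u\,dm .
\]
By Szeg\H{o}'s theorem, the polynomials are dense in $L^2(u\,dm)$. So $V_1^u$ contains a copy of multiplication by $\zeta$ on $L^2(\Omega,m)$.

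On the other hand, on $H^2\oplus L^2(\Omega)\oplus L^2(\Omega)\oplus\cdots$ put
\[
V_1=M_z\oplus Z_\Omega,\qquad V_2(f,g_0,g_1,\ldots)=(\theta f,\sqrt u\,f,g_0,g_1,\ldots).
\]
This is a dilation. A power of $V_2^*$ maps any given finitely supported vector into $H^2$, where $V_2^*=M_\theta^*$. So $V_2$ is a shift.

Let $\theta_j$ be the function constructed from $\Omega_j$, or $\theta_j=z$ if $m(\Omega_j)=0$. Consider $(M_z,M_{\theta_1})\oplus(M_{\theta_2},M_z)$. It has a dilation with $V_j^u\cong Z_{\Omega_j}$. Each of its dilations is a dilation of both summands, so its $j$th unitary part contains multiplication by $\zeta$ on $L^2(\Omega_j,m)$. Theorem \ref{main}(b) completes the proof.
\end{proof}

Next we show that finite rank in Sarkar's theorem cannot be relaxed to membership in any larger two-sided ideal, even for one of the two defects.

\begin{thm}\label{small}
Let $\varepsilon_1\ge\varepsilon_2\ge\cdots>0$ tend to zero. There are commuting pure contractions such that $I-T_1T_1^*$ has rank one, $I-T_2T_2^*$ is compact with $n$th eigenvalue at most $\varepsilon_n$, and $V_1$ is not a shift in any dilation.
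\end{thm}

\begin{proof}
Let $\theta$ be an outer function of modulus $1$ on the right half of $\T$ and $\frac12$ on the left half. It continues analytically across the right half, and we normalize it so that $\theta(1)=-1$. As $a\uparrow1$, we have $|\theta(a)|\to1$ and $k_a/\|k_a\|\to0$ weakly. So we can choose positive numbers $a_n\uparrow1$ such that the unit vectors $e_n=k_{a_n}/\|k_{a_n}\|$ satisfy
\[
1-|\theta(a_n)|^2\le2^{-n-1}\varepsilon_n,\qquad|\langle e_l,e_n\rangle|\le4^{-l-n}\quad(l\ne n).
\]
Let $\clh$ be their closed span, and let $T_1^*$ and $T_2^*$ be the restrictions of $M_z^*$ and $M_\theta^*$ to $\clh$. Then $T_1$ and $T_2$ are commuting pure contractions, and $I-T_1T_1^*$ has rank one. For a finite sum $h=\sum_{l\ge n}c_le_l$ we have $\sum|c_l|^2\le2\|h\|^2$. Since $\|D_2e_l\|^2=1-|\theta(a_l)|^2$, it follows that
\[
\|D_2h\|^2\le2\|h\|^2\sum_{l\ge n}2^{-l-1}\varepsilon_l\le\varepsilon_n\|h\|^2 .
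\]
The min-max principle gives the assertion on $I-T_2T_2^*$.

We claim that $\theta$ is the only analytic map $\eta:\D\to\overline\D$ with $\eta(a_n)=\theta(a_n)$ for all $n$. The argument is the classical one for a determinate moment problem. Let $\mu$ and $\nu$ be the Herglotz measures of $(1+\theta)/(1-\theta)$ and $(1+\eta)/(1-\eta)$. Put $s(\zeta)=|1-\zeta|^2$ and $\delta_n=(1-a_n)^2/a_n$, so that $\delta_n\downarrow0$. The measure $\mu$ is supported on $\{s\ge s_0\}$ for some $s_0>0$. Since $|\zeta-a_n|^2=a_n(s+\delta_n)$, the identity
\begin{equation}\label{moments}
\int\frac{d\nu}{s^k(s+\delta_n)}=\int\frac{d\mu}{s^k(s+\delta_n)}\qquad(n\ge1)
\end{equation}
holds for $k=0$. If it holds for some $k$, then $\int s^{-k-1}d\nu=\int s^{-k-1}d\mu<\infty$ by monotone convergence. Because
\[
\frac{\delta}{s^{k+1}(s+\delta)}=\frac1{s^{k+1}}-\frac1{s^k(s+\delta)},
\]
identity \eqref{moments} then holds for $k+1$. Thus $\int s^{-k}d\nu\le\mu(\T)s_0^{-k}$ for all $k\ge1$, and $\nu$ is also supported on $\{s\ge s_0\}$. Both Herglotz functions are therefore analytic at $1$. They agree at the points $a_n$, so they coincide. This proves the claim.

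Suppose that $V_1=M_z$ on $H^2_\cle(\D)$ in some dilation, so that $V_2=M_\Theta$ with $\Theta$ isometric a.e. on $\T$. The image of $k_{a_n}$ in $H^2_\cle(\D)$ is an eigenvector of $M_z^*$, so it equals $k_{a_n}\xi_n$ for some $\xi_n\in\cle$. Inner products are preserved, so $\langle\xi_l,\xi_n\rangle=1$ for all $l,n$. Hence all $\xi_n$ equal one unit vector $\xi$, and $\Theta(a_n)^*\xi=\overline{\theta(a_n)}\xi$. By the claim, $\langle\Theta\xi,\xi\rangle=\theta$. The bounded analytic function $\Theta\xi-\theta\xi$ thus has squared norm $1-|\theta|^2$ a.e. on $\T$. It vanishes on half of the circle without being zero, which is impossible.
\end{proof}

Finally, the norm in Corollary \ref{suffcor} cannot be replaced by the spectral radius, and the dimension hypothesis cannot be removed from Theorem \ref{finite} or Theorem \ref{criterion}(v). The second example is modelled on the quantum Zeno effect.

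\begin{thm}\label{nilp}
Among commuting pairs of contractions with $T_1^2=T_2^2=0$ and $T_1$ a partial isometry, there is
\begin{enumerate}
\item[(a)] a pair for which $V_1$ is not a shift in any dilation;
\item[(b)] a pair that dilates to two shifts although $C_1^n\not\to0$ strongly.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cll=\ell^2(\mathbb Z,\mathbb C^2)$, and write $v\delta_n$ for the sequence with the single entry $v$ at $n$. Let $p$ be multiplication by numbers $p_n\in(0,1)$ with $\prod_{n\ge0}p_n>0$, and put $s=(I-p^2)^{1/2}$. Given orthogonal projections $q_n$ on $\mathbb C^2$, define a partial isometry $S$ by $S(v\delta_n)=(q_nv)\delta_{n+1}$. For $x=(h,g,h',g')\in\clh=\cll^4$ put
\[
T_1^*x=(0,h,0,h'),\qquad T_2^*x=(0,0,ph,\,sS^*sh+pg).
\]
These operators commute and have square zero. With $k=sh$,
\[
\|x\|^2-\|T_2^*x\|^2=\|pS^*k-sg\|^2+\|(I-SS^*)k\|^2+\|h'\|^2+\|g'\|^2 .
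\]
So $T_2$ is a contraction. As $s$ has dense range, we may identify $\cld_1$ with $\cll\oplus\cll$ and $\cld_2$ with $\cll\oplus\ker S^*\oplus\cll\oplus\cll$ by
\[
D_1x=(g,g'),\qquad D_2x=(pS^*k-sg,\,(I-SS^*)k,\,h',\,g').
\]
Then $U_0$ is the map
\begin{equation}\label{U0}
\begin{split}
&(0,\,sS^*k+pg;\ pS^*k-sg,\,(I-SS^*)k,\,h',\,g')\\
&\qquad\longmapsto(g,\,g';\ -k,\,0,\,0,\,h'),
\end{split}
\end{equation}
where by continuity $k,g,h',g'\in\cll$ are arbitrary.

For $v\in\ker S$, the vector $\hat v=(0,sv;\,pv,0,0,0)$ has norm $\|v\|$ and is orthogonal to $\clf$. The vectors $(0,0;\,0,\eta,0,0)$ are orthogonal to $\clf'$. So each contraction $L:\ker S\to\ker S^*$ defines an extension $W_L$, which sends $\hat v$ to $(0,0;\,0,Lv,0,0)$ and vanishes on the orthogonal complement of these vectors in $\clf^\perp$. For $L=0$ this is $W_c$.

A vector $(0,0;\,\xi,\eta,h',g')$ of $\{0\}\oplus\cld_2$ is the sum of the left side of \eqref{U0}, with $k=Sp\xi+\eta$ and $g=-s\xi$, and of $\hat v$, with $v=(I-S^*S)p\xi$. Hence
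\begin{equation}\label{AL}
A_1(W_L)(\xi,\eta,h',g')=\big(-Sp\xi-\eta,\ L(I-S^*S)p\xi,\ 0,\ h'\big).
\end{equation}

(a) Take $q_n=I$ for all $n$. Then $\ker S=\{0\}$, so $\{0\}\oplus\cld_2\subseteq\clf$, and $A_1(W)$ is given on $\cld_2$ by \eqref{AL} for every extension $W$. For a unit vector $v$,
\[
\|A_1(W)^n(v\delta_0,0,0,0)\|=p_0\cdots p_{n-1}\not\to0 .
\]
By Proposition \ref{corr}(a), $B_1^n\not\to0$ in every dilation. So $V_1$ is never a shift.

(b) Put $k_l=2^{l+1}-2$ for $l\ge0$. Let $t_k=0$ for $k\le0$, and let $t_k$ increase by $\pi/2$, in $2^l$ equal steps, as $k$ goes from $k_{l-1}$ to $k_l$. Let $q_{2k}=q_{2k+1}$ be the projection onto the span of $(\cos t_k,\sin t_k)$. For $v=(1,0)$, formula \eqref{AL} with $L=0$ gives
\[
\lim_n\|C_1^n(v\delta_0,0,0,0)\|=\prod_{n\ge0}p_n\prod_{l\ge1}\big(\cos(2^{-l-1}\pi)\big)^{2^l}>0 .
\]

Now define $L(v\delta_{2k})=-p_{2k+1}v\delta_{2k+2}$ for $v\in\ker q_{2k}$ and $k\notin\{k_0,k_1,\ldots\}$, and let $L$ vanish at all other positions. This is a contraction from $\ker S$ to $\ker S^*$. By \eqref{AL}, for every $v\in\mathbb C^2$,
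\[
A_1(W_L)^2(v\delta_{2k},0,0,0)=p_{2k}p_{2k+1}(v'\delta_{2k+2},0,0,0),
\]
where $v'=q_{2k}v$ if $k$ is one of the $k_l$, and $v'=v$ otherwise. Since $q_{2k_{l+1}}q_{2k_l}=0$, each vector $(v\delta_{2k},0,0,0)$ is annihilated by a power of $A_1(W_L)$. Any other vector supported at one position of one coordinate is sent to such a vector in at most two steps. Hence $A_1(W_L)^n\to0$ strongly.

Since $D_1$ is a projection, Theorem \ref{suff} with the indices interchanged gives $C_2^n\to0$. By Theorem \ref{criterion}(iv), the pair dilates to two shifts.
\end{proof}

\end{document}
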